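\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\hS}{\widehat S}
\newcommand{\id}{\mathrm{id}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\tr}{\operatorname{tr}}

\title{Thurston's metric for flat cone surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

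\begin{document}

\begin{abstract}
Given two Euclidean cone metrics on a closed surface with the same vertices, we show that the infimal Lipschitz constant of homeomorphisms isotopic to the identity is the supremum of the length ratios of simple saddle connections. There is no restriction on the genus, the cone angles or the holonomy. On metrics of unit area, the logarithm of this constant is a Finsler distance for which any two points are joined by a geodesic.

We then settle two questions left open by Wolenski on half-translation surfaces: the asymmetric Lipschitz and saddle connection distances agree on every stratum, while their symmetric versions do not agree, even up to a constant factor.
\end{abstract}

\maketitle
\tableofcontents

%==========================
\section{Introduction}

\subsection{Overview}
There are two natural ways to measure how much larger one metric on a surface is than another. We may look for the homeomorphism with the least Lipschitz constant, or we may look for the curve whose length increases by the greatest factor. The first quantity clearly bounds the second. Thurston \cite{Thurston} proved that for hyperbolic surfaces they are equal, that simple curves suffice, and that the result is a geodesic Finsler metric on Teichm\"uller space. He also expected the theory to hold in much greater generality, with a proof resting on convexity and duality.

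The other standard geometry on a surface is flat, with the curvature concentrated at finitely many cone points. Here saddle connections play the role of closed geodesics. Thurston's argument does not carry over, because it relies on stretching ideal triangles, and the flat analogue of his theorem has been available only for special families (see Section~\ref{subsec:previous}). In this paper we prove it for all closed oriented flat cone surfaces.

Roughly, the argument runs as follows. Suppose that every arc is at least as long for $g$ as for $h$. We try to close the gap by small steps, each realized by a homeomorphism which is almost $1$-Lipschitz. First we shrink $g$. By duality, this can be obstructed only by a stress carried by arcs having the same length in both metrics, and a flip algorithm turns such a stress into a decomposition of $g$ into convex polygons with tight sides. We then expand $h$, holding those sides fixed. If this is obstructed as well, then $h$ is cut into the same convex polygons, and so $g=h$.

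\subsection{Lipschitz constants and saddle connections}
Let $S$ be a closed connected oriented surface and $P\subset S$ a nonempty finite set with $\chi(S\setminus P)<0$. A \emph{flat metric} is a metric obtained by gluing Euclidean triangles along a triangulation of $S$ with vertex set $P$. The cone angles are arbitrary positive numbers. Let $\F$ be the space of flat metrics up to isotopy relative to $P$, and let $\F_1$ consist of those with area $A(g)=1$.

An \emph{arc} is a nontrivial homotopy class of paths with endpoints in $P$ and interior in $S\setminus P$. Its length $\ell_g(\alpha)$ is the infimum of the lengths of its representatives. For $g,h\in\F$ we set
\[
K(g,h)=\sup_\alpha\frac{\ell_h(\alpha)}{\ell_g(\alpha)},\qquad
L(g,h)=\inf_\varphi\ \mathrm{Lip}\bigl(\varphi:(S,g)\to(S,h)\bigr),
\]
where $\alpha$ ranges over arcs and $\varphi$ over homeomorphisms isotopic to the identity relative to $P$. Both quantities are submultiplicative, and $K\le L$.

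\begin{theorem}\label{thm:main}
For all $g,h\in\F$,
\[
L(g,h)=K(g,h)=\sup_\beta\frac{\ell_h(\beta)}{\ell_g(\beta)},
\]
where $\beta$ ranges over the simple saddle connections of $g$.
\end{theorem}

\begin{remark}
The metrics $g$ and $h$ need not have the same cone angles, nor any geodesic triangulation in common.
\end{remark}

\subsection{Geodesics and monotone deformations}
As in the hyperbolic case, the equality of $K$ and $L$ comes together with the existence of geodesics.

\begin{theorem}\label{thm:geodesic}
The function $d=\log L$ is an asymmetric metric on $\F_1$. It is the distance of the continuous Finsler norm
\[
\|w\|_g=\sup_\beta\frac{d\ell_\beta(w)}{\ell_g(\beta)},
\]
where $\beta$ ranges over the simple saddle connections of $g$. The balls $\{m: d(m,h)\le R\}$ are compact, and there is a geodesic from any point of $\F_1$ to any other.
\end{theorem}

Without the normalization of area, this says that any comparison of lengths can be realized gradually, with no new vertices.

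\begin{corollary}\label{cor:monotone}
If $\ell_h(\beta)\le\ell_g(\beta)$ for every simple saddle connection $\beta$ of $g$, then there is a continuous path in $\F$ from $g$ to $h$ along which the length of every arc is nonincreasing.
\end{corollary}

\subsection{Nonpositively curved targets and half-translation surfaces}
The first half of the argument uses only that the target has nonpositive curvature. Let $\Gamma=\pi_1(S\setminus P)$, and let $\hS_g$ be the metric completion of the universal cover of $(S\setminus P,g)$. We call the added points \emph{vertices}.

\begin{theorem}\label{thm:target}
Let $\Gamma$ act by isometries on a complete $\mathrm{CAT}(0)$ space $Z$, and let $z$ be an equivariant map from the vertices of $\hS_g$ to $Z$. Suppose that $d_Z(z(p),z(p'))\le k\,\ell_g(\beta)$ whenever $p,p'$ are the ends of a lift of a simple saddle connection $\beta$. Then for each $k'>k$, the map $z$ extends to an equivariant $k'$-Lipschitz map $\hS_g\to Z$.
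\end{theorem}

Wolenski \cite{Wolenski} introduced four distances between half-translation surfaces $X,Y$ in a marked stratum with set of zeros $P$. The quantity $K^a_F(X,Y)$ is the logarithm of the supremal length ratio over saddle connections of $X$. Here length on $Y$ is that of the geodesic which is homotopic in $S$ with fixed endpoints. The quantity $L^a_F(X,Y)$ is the logarithm of the infimal Lipschitz constant of maps, not necessarily injective, homotopic to the identity relative to $P$. Their symmetric versions are $K_F(X,Y)=\max\{K^a_F(X,Y),K^a_F(Y,X)\}$ and the logarithm $L_F(X,Y)$ of the infimal bi-Lipschitz constant of diffeomorphisms fixing $P$ and homotopic to the identity.

He proved $L^a_F=K^a_F$ conditionally on a conjecture about planar polygons \cite[Theorem 1.3]{Wolenski}. He proved $L_F=K_F$ along $\mathrm{GL}^+(2,\R)$-orbits and left the general case open.

\begin{theorem}\label{thm:strata}
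\begin{enumerate}[(i)]
\item On every stratum, $L^a_F=K^a_F$.
\item For every $N$ there are translation surfaces $X,Y$ of genus two, each with two simple zeros, such that $L_F(X,Y)>N K_F(X,Y)$.
\end{enumerate}
\end{theorem}

Our proof of (i) bypasses the conjecture on polygons, about which we make no claim.

\subsection{Previous results}\label{subsec:previous}
Analogues of Thurston's metric have been developed for flat tori \cite{BPT}, for acute triangles \cite{SP21,MOP}, and for surfaces glued from rectangles along a fixed quadrangulation \cite{SP24}. Sa\u{g}lam, Ohshika and Papadopoulos \cite{SOP} study a Finsler metric on flat structures adapted to a fixed triangulation. In these settings the combinatorics does not change. Shi \cite{Shi} shows that length ratios of simple closed curves define an asymmetric metric on unit area half-translation metrics. The closest work to ours is that of Wolenski, which adapts Valentine's proof of Kirszbraun's theorem. In the hyperbolic setting, Gu\'eritaud and Kassel \cite{GK} use equivariant Kirszbraun theorems, with which Theorem~\ref{thm:target} should be compared, and Daskalopoulos and Uhlenbeck \cite{DU} develop the duality that Thurston anticipated.

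Our tools come mostly from discrete geometry. The duality between expansive motions and stresses, and the expansive motion of a nonconvex quadrilateral, are taken from the work on the carpenter's rule problem by Connelly, Demaine and Rote \cite{CDR}, Streinu \cite{Streinu}, and Rote, Santos and Streinu \cite{RSS}. The passage from monotone vector fields to Lipschitz maps is Minty's \cite{Minty}. Section~\ref{sec:stress} generalizes the flip algorithm for Delaunay triangulations of flat surfaces (see \cite{BS}); in the Delaunay case our potential is closely related to Lambert's sum of inradii \cite{Lambert}. The extremal argument of Section~\ref{sec:global} is a form of Ekeland's principle \cite{Ekeland}.

\subsection{Organization of the paper}
Section~\ref{sec:background} fixes notation and records two comparison lemmas. In Section~\ref{sec:expansion} we construct infinitesimal deformations that are realized by homeomorphisms. In Section~\ref{sec:stress} we describe the dual cone and deduce the infinitesimal form of Theorem~\ref{thm:main}. Section~\ref{sec:moves} contains the two deformations described in the overview, and Section~\ref{sec:global} combines them to prove Theorems~\ref{thm:main}, \ref{thm:geodesic} and \ref{thm:target}. We prove Theorem~\ref{thm:strata} in Section~\ref{sec:strata}, and Section~\ref{sec:remarks} contains some closing remarks.

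%==========================
\section{Definitions and background on flat cone surfaces}\label{sec:background}

\subsection{Triangulations and coordinates}
A \emph{saddle connection} is a straight segment meeting $P$ exactly in its endpoints. It is \emph{simple} if its interior is embedded. A \emph{geodesic triangulation} has vertex set $P$ and saddle connections as edges; we allow loops, multiple edges and self-folded triangles. We use the following standard facts (see \cite{MS,Troyanov,BS,Tahar}).
\begin{itemize}
\item There are finitely many saddle connections of length less than any given bound.
\item Any set of simple saddle connections with disjoint interiors is contained in a geodesic triangulation.
\item The space $\F$ is a connected smooth manifold. A saddle connection $\beta$ of $g$ persists for nearby metrics, and its squared length $q_\beta=\ell_\beta^2$ is smooth near $g$. For a geodesic triangulation $\T$ of $g$, the functions $q_e$, $e\in\T$, form a chart around $g$.
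\end{itemize}
The expression $g+tv$ always refers to such a chart. The maps which are affine on each triangle show that, locally uniformly in a chart,
\begin{equation}\label{eq:lip}
\log L(g',g'')\le C|g'-g''|.
\end{equation}
In particular $K$ and $L$ are finite and continuous.

\subsection{Geodesics in the completed cover}
The space $\hS_g$ is a simply connected complex of Euclidean triangles of finitely many shapes, in which the link of each vertex is a line. It is therefore a complete $\mathrm{CAT}(0)$ space \cite[Chapter II.5]{BH}. Arcs correspond to $\Gamma$-orbits of pairs of distinct vertices, and $\ell_g(\alpha)$ is the distance between the two vertices. The geodesic joining them is a finite concatenation of saddle connections. We identify the link of a vertex with $\R$ using angles. A geodesic passing through the vertex then has two directions $a<b$ there, with $b-a\ge\pi$.

\begin{lemma}\label{lem:cross}
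Let $\gamma,\gamma'$ be geodesics between vertices of $\hS_g$ whose endpoints can also be joined by two paths with disjoint interiors in the universal cover of $S\setminus P$. Then $\gamma$ and $\gamma'$ do not cross transversally away from the vertices. Moreover, suppose that $\gamma$ passes through a vertex with directions $a<b$ and that $\gamma'$ has a direction in $(a,b)$ there. Then $\gamma'$ passes through that vertex, and both of its directions lie in $[a,b]$.
\end{lemma}
\begin{proof}
Otherwise we find four geodesic segments issuing from one point, belonging alternately to $\gamma$ and $\gamma'$ (one segment is trivial if $\gamma'$ ends at the vertex). By uniqueness of geodesics they meet only at that point. Pushing them off the vertices that they pass through, we see that the endpoints of $\gamma$ separate those of $\gamma'$ on the circle at infinity of the universal cover. This contradicts the hypothesis.
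\end{proof}

\begin{lemma}\label{lem:finite}
For each $g$ and $R$, only finitely many simple arcs satisfy $\ell_g(\alpha)\le R$.
\end{lemma}
\begin{proof}
The geodesic of such an arc consists of boundedly many saddle connections, drawn from a finite set. At an intermediate vertex, compare the geodesic with its translate by the generator of the stabilizer of that vertex. Lemma~\ref{lem:cross} shows that $b-a$ is at most the cone angle. So there are finitely many choices at each step.
\end{proof}

\subsection{First variations}
Let $\T$ be a geodesic triangulation of $g$ and $v\in T_g\F$. We write $v(e)=dq_e(v)$. On each triangle $T$ there is a unique quadratic form $\tau_T(v)$ with value $v(e)$ on each edge vector $e$. In the chart of $\T$, the metric $g+tv$ is the piecewise constant tensor $g+t\tau$. If a saddle connection $\beta$ is parametrized by $[0,1]$ with constant speed, then
\begin{equation}\label{eq:dq}
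dq_\beta(v)=\int_0^1\tau(\dot\beta)\,ds,\qquad
\ell_{g+tv}(\beta)^2\le q_\beta(g)+t\,dq_\beta(v).
\end{equation}
Indeed, $\ell_{g+tv}(\beta)^2$ is at most the energy $q_\beta(g)+t\int\tau(\dot\beta)$ of the old path, with equality at $t=0$, and both assertions follow. For the area, Heron's formula gives
\begin{equation}\label{eq:dA}
dA(v)=\frac12\sum_T\area(T)\tr\tau_T(v)=\frac14\sum_T\sum_{e\subset T}\cot\theta_{T,e}\;v(e),
\end{equation}
where $\theta_{T,e}$ is the angle of $T$ opposite $e$. We denote by $E$ the vector field generating homotheties, normalized so that $dq_\beta(E)=q_\beta$ and $dA(E)=A$.

Finally, for points $p_i\in\R^2$ and numbers $\lambda_i$ with sum zero, we have $\sum_{i<j}\lambda_i\lambda_j|p_i-p_j|^2=-|\sum_i\lambda_ip_i|^2$. Thus, at a configuration where also $\sum_i\lambda_ip_i=0$, every motion of the points satisfies
\begin{equation}\label{eq:four}
\sum_{i<j}\lambda_i\lambda_j\;d\,|p_i-p_j|^2=0.
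\end{equation}

\subsection{Comparison with a $\mathrm{CAT}(0)$ target}
A \emph{target} is a space $Z$ together with an action and a map $z$ as in Theorem~\ref{thm:target}. For an arc $\alpha$ joining vertices $p,p'$ we put $\ell_Z(\alpha)=d_Z(z(p),z(p'))$, and we set $K(g,Z)=\sup_\alpha\ell_Z(\alpha)/\ell_g(\alpha)$. By the triangle inequality, it suffices to take the supremum over saddle connections of $g$. Every $h\in\F$ defines a target $\hS_h$, which we simply denote by $h$. We will use the theorem of Lang and Schroeder \cite{LS}: a $k$-Lipschitz map from a subset of a Euclidean space to a complete $\mathrm{CAT}(0)$ space has a $k$-Lipschitz extension to the whole space.

For a geodesic triangulation $\T$ of $g$, let $Z_\T\in T_g\F$ be the vector with $Z_\T(e)=\ell_Z(e)^2$ for $e\in\T$. The forms $\tau_T(Z_\T)$ are the metrics of the comparison triangles, and so are positive semidefinite.

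\begin{lemma}\label{lem:compare}
The map $z$ extends to an equivariant map $\hS_g\to Z$ which is $1$-Lipschitz on each triangle $T$ for the seminorm $\sqrt{\tau_T(Z_\T)}$. In particular, $\ell_Z(\beta)^2\le dq_\beta(Z_\T)$ for every saddle connection $\beta$ of $g$.
\end{lemma}
\begin{proof}
Send each edge with constant speed to the corresponding geodesic of $Z$. By the $\mathrm{CAT}(0)$ inequality, this is $1$-Lipschitz for the seminorm on the boundary of each triangle. Extend over one triangle in each orbit using \cite{LS}, and then equivariantly. The last assertion follows from \eqref{eq:dq} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{definition}
A \emph{convex cellulation} of $g$ is a set $\E$ of simple saddle connections with disjoint interiors which cuts $S$ into strictly convex Euclidean polygons, with the points of $P$ occurring exactly at the corners. When $K(g,Z)=1$, we say that $g$ is \emph{taut} over $Z$ if it has a convex cellulation $\E$ with $\ell_Z(e)=\ell_g(e)$ for all $e\in\E$.
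\end{definition}

\begin{lemma}\label{lem:cells}
For a convex cellulation $\E$ of $g$ there is a constant $C$ with the following property. Let $0\le\delta\le1$, and let $Z$ be a target with $|\ell_Z(e)-\ell_g(e)|\le\delta$ for $e\in\E$, and with $\ell_Z\le\ell_g$ on all diagonals of the cells. Then $z$ extends to an equivariant $(1+C\delta)$-Lipschitz map $\hS_g\to Z$. In particular, $K(g,Z)\le1+C\delta$.
\end{lemma}
\begin{proof}
Define $f$ on the edges as in Lemma~\ref{lem:compare}. By \cite{LS}, it suffices to bound the Lipschitz constant of $f$ on the boundary of a cell. The bound is clear for two points on the same side. So let $x=(1-s)p_1+sp_2$ and $y=(1-u)p_3+up_4$ lie on different sides, and write $d_{ij}=d_Z(z(p_i),z(p_j))$. Two applications of the $\mathrm{CAT}(0)$ inequality give
\begin{align*}
d_Z(f(x),f(y))^2\le{}&(1-s)(1-u)d_{13}^2+(1-s)u\,d_{14}^2+s(1-u)d_{23}^2+su\,d_{24}^2\\
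&-s(1-s)d_{12}^2-u(1-u)d_{34}^2 .
\end{align*}
If we replace $d_{ij}$ by $|p_i-p_j|$, the right side becomes $|x-y|^2$. Only sides of the cell occur with negative coefficients, so the right side is at most $|x-y|^2+O(\delta)$. This suffices when the two sides are disjoint, since then $|x-y|$ is bounded below. When they are adjacent, we may take $p_1=p_3$. The right side then equals $s(s-u)d_{12}^2+u(u-s)d_{34}^2+su\,d_{24}^2$. The error is now $O(\delta)(s^2+u^2)$, which is $O(\delta)|x-y|^2$.
\end{proof}

%==========================
\section{Infinitesimal expansions}\label{sec:expansion}

In this section we exhibit a supply of tangent vectors along which the metric grows, up to an isotopy and an error of higher order. For $w\in T_g\F$, define
\begin{equation}\label{eq:norm}
\|w\|_g=\limsup_{g'\to g,\ t\downarrow0}\ \frac1t\log L(g',g'+tw).
\end{equation}
We will see in Theorem~\ref{thm:infinitesimal} that this agrees with the formula in Theorem~\ref{thm:geodesic}. By \eqref{eq:lip}, the quantity $\|w\|_g$ is finite, independent of the chart, and Lipschitz in $w$. It is positively homogeneous, and it is subadditive because $L$ is submultiplicative and the base point $g'$ is allowed to move. It may be negative: $\|sE\|_g=s/2$ for all $s\in\R$.

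An edge $e$ of a geodesic triangulation $\T$ is \emph{flippable} if it lies in two distinct triangles which together form a strictly convex quadrilateral. Let $\partial_e$ be the vector with value $1$ on $e$ and $0$ on the other edges of $\T$.

\begin{definition}
A vector $v\in T_g\F$ is an \emph{elementary expansion} if, for some geodesic triangulation $\T$ of $g$, either
\begin{enumerate}[(I)]
\item all the forms $\tau_T(v)$ are positive semidefinite, or
\item $v=\partial_e$ for an edge $e$ of $\T$ which is not flippable.
\end{enumerate}
Let $\C_g$ be the closed convex cone generated by the elementary expansions, and let $\D_g\subset T_g^*\F$ be its dual cone.
\end{definition}

\begin{proposition}\label{prop:expand}
If $v\in\C_g$, then $\|-v\|_g\le0$.
\end{proposition}
\begin{proof}
The condition defines a closed convex cone, so we may assume that $v$ is elementary. We work in the chart of $\T$, and must show that $\log L(g'+tv,g')\le o(t)$ as $(g',t)\to(g,0)$.

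If $v$ has type (I), the piecewise affine map from $g'+tv$ to $g'$ is $1$-Lipschitz. If $e$ is the inner edge of a self-folded triangle, then that triangle is isosceles and $\tau_T(\partial_e)$ is a positive multiple of the square of the height coordinate, so $\partial_e$ has type (I). There remains the case that $v=\partial_e$, where $e=p_2p_4$ is a diagonal of a planar quadrilateral $Q=p_1p_2p_3p_4$ whose angle at $p_2$ is at least $\pi$.

\textbf{Step 1: the boundary of $Q$ expands.}
Place the corresponding quadrilaterals $Q(g')$ in the plane, depending smoothly on $g'$. Let $V$ be the velocity of the corners along $g+tv$ at $t=0$, extended affinely over the sides, and put
\[
F(x,y)=\langle V(x)-V(y),x-y\rangle,\qquad x,y\in\partial Q.
\]
Then $F$ vanishes on pairs of adjacent corners, and $F(p_2,p_4)>0$. Now $p_2$ is a convex combination $\lambda_1p_1+\lambda_3p_3+\lambda_4p_4$ with $\lambda_1,\lambda_3>0$. Taking $\lambda_2=-1$ in \eqref{eq:four} gives $\lambda_1\lambda_3F(p_1,p_3)=\lambda_4F(p_2,p_4)\ge0$. Since the sides have stationary length, $F$ is affine in each variable along each side. Hence $F\ge0$ everywhere.

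\textbf{Step 2: extension to a homeomorphism.}
Write the map $\partial Q(g')\to\partial Q(g'+tv)$ which is affine on the sides as $\id+tW$. Its data at the corners converge to those of $V$ as $(g',t)\to(g,0)$, and $\partial Q$ is a simple polygon. So there is $M\ge1$ such that, for any $\epsilon>0$ and all $(g',t)$ close enough to $(g,0)$,
\[
|W(x)-W(y)|\le M|x-y|,\qquad\langle W(x)-W(y),x-y\rangle\ge-\epsilon|x-y|^2.
\]
Put $s=\epsilon/M^2$. Then $\id-sW$ has Lipschitz constant at most $\sqrt{1+3s\epsilon}\le1+2s\epsilon$. By Kirszbraun's theorem, it extends to a map $G:\R^2\to\R^2$ with the same bound. The field $\widetilde W=(\id-G)/s$ extends $W$, has a Lipschitz bound independent of $(g',t)$, and satisfies
\[
\langle\widetilde W(x)-\widetilde W(y),x-y\rangle\ge-2\epsilon|x-y|^2.
\]
For small $t$, therefore, $\Phi=\id+t\widetilde W$ is a homeomorphism of the plane with $|\Phi(x)-\Phi(y)|\ge(1-2\epsilon t)|x-y|$. It carries $Q(g')$ onto $Q(g'+tv)$ and is an isometry on each side. Extend $\Phi^{-1}$ by the identity on the other triangles. The result preserves every cell, so it is isotopic to the identity relative to $P$. Thus $L(g'+tv,g')\le(1-2\epsilon t)^{-1}$, and $\epsilon$ was arbitrary.
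\end{proof}

A surjective $k$-Lipschitz map multiplies lengths by at most $k$ and area by at most $k^2$. So Proposition~\ref{prop:expand} implies that
\begin{equation}\label{eq:inD}
dA\in\D_g,\qquad dq_\beta\in\D_g\quad\text{for every saddle connection }\beta\text{ of }g.
\end{equation}
In particular, $\D_g$ has nonempty interior.

%==========================
\section{Stresses and convex cellulations}\label{sec:stress}

We now describe the dual cone. Given a geodesic triangulation $\T$, every covector can be written uniquely as $\mu=\sum_{e\in\T}\omega_e\,dq_e$, and we think of the coefficients as a stress in the edges. The following proposition, which applies in particular to every interior point of $\D_g$, is the main tool of the paper.

\subsection{The flip algorithm}

\begin{proposition}\label{prop:flip}
Let $\mu=\mu_0+c\,dA$ with $\mu_0\in\D_g$ and $c>0$.
\begin{enumerate}[(a)]
\item For every geodesic triangulation $\T$, we have
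\[
\Psi(\T):=\sum_{e\in\T}\omega_e\,\ell_g(e)\ \ge\ \frac c2\sum_TR_T,
\]
where $R_T$ is the circumradius of $T$.
\item There is a geodesic triangulation for which all $\omega_e\ge0$.
\item For any such triangulation, the edges with $\omega_e>0$ form a convex cellulation.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) We have $\Psi(\T)=\mu(u)$, where $u(e)=\ell_g(e)$ for $e\in\T$. The square roots of the sides of a triangle satisfy the triangle inequality, so $u$ is an expansion of type (I). Hence $\Psi(\T)\ge c\,dA(u)$. By \eqref{eq:dA} and the law of sines,
\[
dA(u)=\frac12\sum_TR_T\sum_{e\subset T}\cos\theta_{T,e},
\]
and the cosines of the angles of a triangle have sum greater than $1$.

Before continuing, we note two facts.

\begin{quote}
\textbf{Claim 1:} \emph{only finitely many geodesic triangulations have $\Psi$ below a given bound.}
\end{quote}
This follows from (a), because each side of $T$ has length at most $2R_T$.

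\begin{quote}
\textbf{Claim 2:} \emph{in any geodesic triangulation, an edge with $\omega_e\le0$ is flippable.}
\end{quote}
Indeed, if $e$ is not flippable, then the two angles $\theta,\theta'$ opposite $e$ have sum less than $\pi$, and $\partial_e$ is an elementary expansion. Therefore $\omega_e=\mu(\partial_e)\ge\frac c4(\cot\theta+\cot\theta')>0$.

(b) By Claim 1, we may choose $\T$ to minimize $\Psi$. Suppose that $\omega_e<0$. By Claim 2, $e=p_2p_4$ is a diagonal of a strictly convex quadrilateral $p_1p_2p_3p_4$. Let $\T'$ be the flipped triangulation. There is an affine dependence $\sum\lambda_ip_i=0$, $\sum\lambda_i=0$, with $\lambda_1,\lambda_3>0$ and $\lambda_2,\lambda_4<0$. By \eqref{eq:four}, the four sides and two diagonals satisfy $\sum_{i<j}\lambda_i\lambda_j\,dq_{p_ip_j}=0$. We obtain the expression for $\mu$ in terms of $\T'$ by subtracting $\omega_e/(\lambda_2\lambda_4)$ times this relation. Hence
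\[
\Psi(\T')=\Psi(\T)-\frac{\omega_e}{\lambda_2\lambda_4}\sum_{i<j}\lambda_i\lambda_j|p_i-p_j|.
\]
The last sum is negative. For distinct points $x_i$ on a line, this follows from the identity
\[
\sum_{i<j}\lambda_i\lambda_j|x_i-x_j|=-\int_\R\Bigl(\sum_{x_i\le s}\lambda_i\Bigr)^2ds,
\]
and the planar case follows by averaging over orthogonal projections. So $\Psi(\T')<\Psi(\T)$, a contradiction.

(c) Let $\E$ be the set of edges with $\omega_e>0$, and consider all geodesic triangulations containing $\E$. In each of them, $\mu$ has the same expression $\sum_{e\in\E}\omega_e\,dq_e$. So they are finite in number by Claim 1, and in each of them every edge outside $\E$ is flippable by Claim 2.

The edges of $\E$ divide the cone at a point of $P$ into sectors; we regard the whole cone as a sector if no edge of $\E$ ends there. Fix a sector. Among the corners of triangles of these triangulations which lie in it, choose one of greatest angle. If one side of this corner were not in $\E$, flipping that side would produce a larger corner in the same sector. So both sides are in $\E$. Thus every point of $P$ meets $\E$, and every sector has angle less than $\pi$.

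Each piece of $S$ cut along $\E$ is therefore a compact flat surface without cone points, bounded by straight segments, with at least one corner and with all corners of angle less than $\pi$. By the Gauss--Bonnet formula it is a disk, and hence a strictly convex polygon.
\end{proof}

\subsection{First consequences}

\begin{corollary}\label{cor:flip}
Let $g\in\F$.
\begin{enumerate}[(i)]
\item For any target $Z$, the constant $K(g,Z)$ is the supremum of $\ell_Z(\beta)/\ell_g(\beta)$ over simple saddle connections $\beta$ of $g$.
\item For any $h\in\F$, we have $A(h)\le K(g,h)^2A(g)$.
\item If $0\ne v\in\C_g$, then $dA(v)>0$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) Let $k$ be the supremum over simple saddle connections, and let $\beta$ be any saddle connection. By \eqref{eq:inD}, Proposition~\ref{prop:flip}(b) applies to $\mu=dq_\beta+c\,dA$ and provides a triangulation $\T$. Since $dA(Z_\T)\ge0$, Lemma~\ref{lem:compare} gives
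\[
\ell_Z(\beta)^2\le\mu(Z_\T)=\sum\omega_e\ell_Z(e)^2\le k^2\sum\omega_eq_e=k^2\mu(E)=k^2(q_\beta+cA).
\]
Now let $c\to0$.

For (ii) and (iii), write $dA=\sum_{e\in\T}\omega_e\,dq_e$ with all $\omega_e\ge0$.

(ii) The map $\hS_g\to\hS_h$ of Lemma~\ref{lem:compare} descends to a map $S\to S$. The geodesic homotopy shows that it is homotopic to the identity, so it is onto. With $\tau_T=\tau_T(h_\T)$, we find
\[
A(h)\le\sum_T\area(T)\sqrt{\det\tau_T}\le dA(h_\T)=\sum\omega_e\ell_h(e)^2\le K(g,h)^2A(g).
\]

(iii) By \eqref{eq:inD}, no saddle connection shrinks to first order along $v$. If $dA(v)=0$, then the sides of the convex cellulation of Proposition~\ref{prop:flip}(c) are stationary. In each cell, the segment joining the two neighbors of a corner does not shrink, so no angle decreases. The sum of the angles is constant, so all are stationary. The cells are then stationary, and $v=0$.
\end{proof}

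\begin{lemma}\label{lem:compact}
For $h\in\F$ and $C>0$, the set $\{m\in\F_1:K(m,h)\le C\}$ is compact.
\end{lemma}
\begin{proof}
For $m$ in this set, all arcs have length at least some $s=s(h,C)>0$. Choose a geodesic triangulation of $m$ in which $dA$ has nonnegative coefficients. By Proposition~\ref{prop:flip}(a),
\[
\frac12\sum_TR_T\le\sum\omega_e\ell_m(e)\le\frac1s\sum\omega_e\ell_m(e)^2=\frac1s.
\]
Triangles with sides at least $s$ and circumradius at most $2/s$ form a compact family. The edges have $h$-length at most $4C/s$, so by Lemma~\ref{lem:finite} only finitely many triangulations occur. Our set is closed and lies in finitely many compact subsets of charts.
\end{proof}

\subsection{The infinitesimal theorem}

\begin{theorem}\label{thm:infinitesimal}
The upper limit in \eqref{eq:norm} is a limit, and
\[
\|w\|_g=\sup_\beta\frac{dq_\beta(w)}{2q_\beta},
\]
where $\beta$ ranges over the simple saddle connections of $g$. The function $\|w\|_g$ is continuous on $T\F$, and it is positive on nonzero vectors tangent to $\F_1$.
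\end{theorem}
\begin{proof}
Call the supremum $a$. Since $L\ge K$ and each $q_\beta$ is smooth near $g$, the lower limit in \eqref{eq:norm} is at least $a$.

Letting $c\to0$ in Proposition~\ref{prop:flip}(b) shows that $\D_g$ is the closed convex cone generated by the $dq_\beta$ with $\beta$ simple. The vector $2aE-w$ is nonnegative on all of these, so it lies in $\C_g$. By Proposition~\ref{prop:expand},
\[
\|w\|_g\le\|w-2aE\|_g+\|2aE\|_g\le a.
\]
Continuity follows from \eqref{eq:lip} and the existence of the joint limit in $(g',t)$. Finally, if $w\ne0$ and $a\le0$, then $-w\in\C_g$. So $dA(w)<0$ by Corollary~\ref{cor:flip}(iii), and $w$ is not tangent to $\F_1$.
\end{proof}

%==========================
\section{Shrinking the source and expanding the target}\label{sec:moves}

Our aim here is to show that two distinct metrics with $K(g,h)=1$ can be brought closer together without increasing $K$ to first order. We first try to move $g$.

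\subsection{Shrinking the source}

\begin{proposition}\label{prop:source}
Let $Z$ be a target with $K(g,Z)=1$. If $g$ is not taut over $Z$, then there is a nonzero $v\in\C_g$ with $\log K(g-tv,Z)\le o(t)$ as $t\downarrow0$.
\end{proposition}
\begin{proof}
Consider sequences $g_n\to g$ and saddle connections $\beta_n$ of $g_n$ with $\ell_Z(\beta_n)/\ell_{g_n}(\beta_n)\to1$. By \eqref{eq:dq}, the covectors $dq_{\beta_n}/q_{\beta_n}$ at $g_n$ are bounded. Let $\M\subset T^*_g\F$ be the convex hull of all limit points of all such sequences. Any geodesic triangulation $\T$ of $g$ is also geodesic for $g_n$ when $n$ is large. So Lemma~\ref{lem:compare} gives
\begin{equation}\label{eq:M}
\mu(E)=1,\qquad\mu(Z_\T)\ge1\qquad\text{for all }\mu\in\M\text{ and all }\T.
\end{equation}

Suppose that some $\mu\in\M$ lies in the interior of $\D_g$. Choose $\T$ as in Proposition~\ref{prop:flip}(b). Then \eqref{eq:M} yields
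\[
1\le\sum\omega_e\ell_Z(e)^2\le\sum\omega_e\ell_g(e)^2=1.
\]
So $\ell_Z(e)=\ell_g(e)$ whenever $\omega_e>0$. By Proposition~\ref{prop:flip}(c), $g$ is taut, contrary to our assumption.

We may therefore separate $\M$ from the interior of the cone $\D_g$. This gives a nonzero $v\in\C_g$ with $\mu(v)\le0$ for all $\mu\in\M$. If the conclusion fails for this $v$, then there are $\epsilon>0$, $t_n\downarrow0$, and saddle connections $\beta_n$ of $g_n=g-t_nv$ such that
\[
(1+\epsilon t_n)\,q_{\beta_n}(g_n)<\ell_Z(\beta_n)^2\le\ell_g(\beta_n)^2\le q_{\beta_n}(g_n)+t_n\,dq_{\beta_n}(v).
\]
The last inequality is \eqref{eq:dq} at $g_n$. Thus $\ell_Z(\beta_n)/\ell_{g_n}(\beta_n)\to1$, and any limit point $\mu$ of $dq_{\beta_n}/q_{\beta_n}$ belongs to $\M$ and has $\mu(v)\ge\epsilon$. This is a contradiction.
\end{proof}

\subsection{Expanding the target}
In the taut case only finitely many arcs matter. The complication is that a side of a cell of $g$ may be represented in $h$ by a broken geodesic.

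\begin{proposition}\label{prop:target}
Suppose that $K(g,h)=1$, that $g$ is taut over $h$, and that $g\ne h$. Then there is a nonzero $v\in\C_h$ with $\log K(g,h+tv)\le o(t)$ as $t\downarrow0$.
\end{proposition}
\begin{proof}
Choose a convex cellulation $\E$ of $g$ which is maximal among those with $\ell_h=\ell_g$ on all edges. Then $\ell_h<\ell_g$ on every diagonal of a cell. Let $\E'$ be the set of saddle connections of $h$ which occur in the $h$-geodesics of the arcs of $\E$. By Lemma~\ref{lem:cross}, they are simple and have disjoint interiors, so they belong to a geodesic triangulation of $h$. Put
\[
\mu=\sum_{\alpha\in\E'}dq_\alpha\in\D_h.
\]

\textbf{Case (i): $\mu$ is an interior point of $\D_h$.}
We show that this cannot happen. By Proposition~\ref{prop:flip}(c), $\E'$ is a convex cellulation of $h$. We claim that each arc of $\E$ is a single saddle connection of $h$.

Otherwise, some lifted $h$-geodesic $\gamma$ of an arc of $\E$ passes through a vertex, with directions $a<b$. There are finitely many such passages up to $\Gamma$, and we choose one with $b-a$ least. Since $b-a\ge\pi$ and the cells of $\E'$ are strictly convex, some lifted edge of $\E'$ leaves the vertex in a direction in $(a,b)$. This edge is part of another lifted geodesic $\gamma'$ of an arc of $\E$. By Lemma~\ref{lem:cross}, $\gamma'$ passes through the vertex with both directions in $[a,b]$. This contradicts the minimality of $b-a$, and proves the claim.

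So $\E$ and $\E'$ consist of the same arcs, and are isotopic. Corresponding cells are convex polygons with equal sides, and the diagonals are no longer in $h$ than in $g$. Each angle in $h$ is therefore at most the corresponding angle in $g$. The angle sums agree, so the cells are congruent and $g=h$, contrary to our assumption.

\textbf{Case (ii): $\mu$ is a boundary point of $\D_h$.}
There is then a nonzero $v\in\C_h$ with $\mu(v)=0$. By \eqref{eq:inD}, $dq_\alpha(v)=0$ for each $\alpha\in\E'$. Put $h_t=h+tv$, and let $e\in\E$. Its $h$-geodesic is a concatenation of members of $\E'$, so $\ell_{h_t}(e)\le\ell_h(e)+o(t)$. On the other hand, Proposition~\ref{prop:expand} gives
\[
\ell_h(e)\le L(h_t,h)\,\ell_{h_t}(e)\le\ell_{h_t}(e)+o(t).
\]
Thus $\ell_{h_t}(e)=\ell_g(e)+o(t)$. For small $t$, the finitely many diagonals of the cells still satisfy $\ell_{h_t}<\ell_g$. Lemma~\ref{lem:cells} now gives $K(g,h_t)\le1+o(t)$.
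\end{proof}

%==========================
\section{Geodesics and Lipschitz maps}\label{sec:global}

We now assemble these small steps. Let $d_K=\log K$ and $d_L=\log L$ on $\F_1$. Let $d_{\mathrm{Fin}}(g,h)$ be the infimum of $\int\|\dot\gamma\|\,dt$ over piecewise smooth paths $\gamma$ from $g$ to $h$ in $\F_1$. By Theorem~\ref{thm:infinitesimal}, this is a continuous asymmetric metric. Subdividing paths, and using Corollary~\ref{cor:flip}(ii) for the first inequality, we have
\begin{equation}\label{eq:chain}
0\le d_K\le d_L\le d_{\mathrm{Fin}}.
\end{equation}

Write $\overline g$ for the rescaling of $g$ to unit area. Let $0\ne v\in\C_g$, and put $a=dA(v)/2A(g)$, which is positive by Corollary~\ref{cor:flip}(iii). By Theorem~\ref{thm:infinitesimal}, rescaling takes $-v$ to a vector of norm $\|-v\|_g+a\le a$. Hence
\begin{equation}\label{eq:cost}
d_{\mathrm{Fin}}\bigl(\overline g,\overline{g-tv}\bigr)\le at+o(t),\qquad
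d_{\mathrm{Fin}}\bigl(\overline{g+tv},\overline g\bigr)\le at+o(t).
\end{equation}

\begin{lemma}\label{lem:improve}
Let $g\ne h$ be points of $\F_1$, and let $c>1$. There are $g',h'\in\F_1$ with
\[
d_{\mathrm{Fin}}(g,g')+d_{\mathrm{Fin}}(h',h)<c\,\bigl(d_K(g,h)-d_K(g',h')\bigr).
\]
\end{lemma}
\begin{proof}
Rescale $h$ so that $K(g,h)=1$; the two metrics remain distinct. For metrics of any area,
\[
d_K(\overline g,\overline h)=\log K(g,h)+\tfrac12\log A(g)-\tfrac12\log A(h).
\]
If $g$ is not taut over $h$, replace $g$ by $g-tv$, with $v$ from Proposition~\ref{prop:source}. If it is taut, replace $h$ by $h+tv$, with $v$ from Proposition~\ref{prop:target}. In either case $d_K$ decreases by at least $at-o(t)$, while by \eqref{eq:cost} the left side is at most $at+o(t)$. Take $t$ small.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:geodesic}}
Fix $g,h\in\F_1$ and $c>1$. Consider the set of pairs $(g',h')\in\F_1\times\F_1$ with
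\[
d_{\mathrm{Fin}}(g,g')+c\,d_K(g',h')+d_{\mathrm{Fin}}(h',h)\le c\,d_K(g,h).
\]
This set is closed and contains $(g,h)$. By \eqref{eq:chain}, both $d_K(h',h)$ and $d_K(g',h)$ are bounded on it, so it is compact by Lemma~\ref{lem:compact}. Choose a pair in it minimizing $d_K(g',h')$. If $g'\ne h'$, then Lemma~\ref{lem:improve} applied to $(g',h')$ would give a pair in the same set with a smaller value of $d_K$. Hence $g'=h'$, and so $d_{\mathrm{Fin}}(g,h)\le c\,d_K(g,h)$. Letting $c\to1$, we conclude that
\[
d_K=d_L=d_{\mathrm{Fin}}.
\]
Both $K$ and $L$ scale in the same way, so $K=L$ on all of $\F$. Together with Corollary~\ref{cor:flip}(i), this proves Theorem~\ref{thm:main}.

It also shows that $d$ is the Finsler distance, and Lemma~\ref{lem:compact} gives the compactness of the balls. Finally, take paths from $g$ to $h$, parametrized by length, whose lengths tend to $D=d(g,h)$. They stay in a compact ball, on which the norm is comparable to a Riemannian one. So they subconverge to a path $m:[0,D]\to\F_1$ with $d(m_s,m_t)\le t-s$ for $s\le t$. The triangle inequality forces equality, so $m$ is a geodesic. This proves Theorem~\ref{thm:geodesic}.\qed

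\begin{proof}[Proof of Corollary~\ref{cor:monotone}]
By Theorem~\ref{thm:main}, $K(g,h)\le1$. Let $m_t$, $0\le t\le D$, be a geodesic from $\overline g$ to $\overline h$. Let $g_t$ be obtained from $m_t$ by multiplying lengths by $e^{-t}\sqrt{A(g)}$. Then $g_0=g$, and $K(g_s,g_t)=1$ for $s\le t$. The endpoint $g_D$ is $h$ with lengths multiplied by $1/K(g,h)\ge1$, so we can finish by a homothety.
\end{proof}

\subsection{Proof of Theorem \ref{thm:target}}
We may assume that $g\in\F_1$. By Corollary~\ref{cor:flip}(i), $K(g,Z)\le k$. Replace $Z$ by its product with the copy of $\hS_g$ scaled by $\epsilon$; at the end we project back to the first factor. For small $\epsilon>0$ we still have $K(g,Z)<k'$. Moreover, $K(m,Z)\ge\epsilon K(m,g)\ge\epsilon$ for all $m\in\F_1$. Fix $c>1$. By Lemma~\ref{lem:compact}, the set
\[
\{m\in\F_1:\ d(g,m)+c\log K(m,Z)\le c\log K(g,Z)\}
\]
is compact. Let $m$ minimize $K(m,Z)$ on it. Then $m$ is taut over the copy of $Z$ scaled by $1/K(m,Z)$. Otherwise Proposition~\ref{prop:source} and \eqref{eq:cost} would produce a better point, as in Lemma~\ref{lem:improve}.

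By Lemma~\ref{lem:cells} with $\delta=0$, there is an equivariant $K(m,Z)$-Lipschitz extension $\hS_m\to Z$. Precompose it with the lift of a nearly optimal homeomorphism from $g$ to $m$. The logarithm of the resulting Lipschitz bound is as close as we like to
\[
d(g,m)+\log K(m,Z)\le\log K(g,Z)+(c-1)\log\bigl(K(g,Z)/\epsilon\bigr).
\]
This is less than $\log k'$ when $c$ is close to $1$.\qed

%==========================
\section{Half-translation surfaces}\label{sec:strata}

In this section we prove Theorem~\ref{thm:strata}. The first part is an application of Theorem~\ref{thm:target}. For the second, we move one zero in a direction which saddle connections barely detect, but which a single auxiliary point does.

\begin{proof}[Proof of Theorem~\ref{thm:strata}(i)]
The inequality $K^a_F\le L^a_F$ is immediate. For the converse, let $g$ be the flat metric of $X$, and let $Z$ be the universal cover of the closed surface $Y$. The cone angles of $Y$ exceed $2\pi$, so $Z$ is $\mathrm{CAT}(0)$. The group $\Gamma$ acts on $Z$ through $\pi_1(S)$, and the identity of $S$ lifts to an equivariant map $\hS_g\to Z$. Let $z$ be its restriction to the vertices. Theorem~\ref{thm:target} applies with $\log k=K^a_F(X,Y)$. The resulting extension descends to a $k'$-Lipschitz map $X\to Y$, and the geodesic homotopy in $Z$ descends to a homotopy to the identity relative to $P$.
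\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strata}(ii)]
Fix $H\ge2$. Let $X_t$ be a continuous family of double covers of the torus $\R^2/(\Z\times H\Z)$, branched over $(0,0)$ and $(\frac12,t)$, for small $t\ge0$. These are translation surfaces of genus two with two simple zeros, and all have the same area.

\textbf{Step 1: an upper bound for $K_F$.}
A saddle connection $\beta$ of $X_0$ has holonomy $(j/2,nH)$ with $j,n\in\Z$. The derivative of its holonomy in $t$ is $0$ or $(0,\pm1)$. So the logarithmic derivative of its length is zero if $n=0$, and has absolute value at most $1/H$ otherwise. Allowing homotopies to cross the zeros can only shorten arcs. Hence Theorem~\ref{thm:infinitesimal}, applied in both directions, gives
\[
K_F(X_0,X_t)\le t/H+o(t).
\]

\textbf{Step 2: a lower bound for $L_F$.}
Suppose that, along a sequence $t\to0$, there are $e^\delta$-bi-Lipschitz homeomorphisms $\varphi_t:X_0\to X_t$ with $\delta=O(t)$, which fix the zeros and are homotopic to the identity. Any limit of these maps is an isometry of $X_0$ homotopic to the identity. Since the genus is two, it is the identity. So suitable lifts of $\varphi_t$ to the universal covers also converge to the identity.

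In the universal cover of $X_0$, take a lift of the point $(\frac12,\frac12)$. It is joined by straight segments to three zeros, which develop to $(0,0)$, $(1,0)$ and $(\frac12,0)$. Its image develops to a point $(\frac12+x,\frac12+y)$ with $x,y\to0$, joined by straight segments to zeros developing to $(0,0)$, $(1,0)$ and $(\frac12,t)$. All these segments realize distances, as the universal covers are $\mathrm{CAT}(0)$. Therefore
\[
\tfrac12e^{-2\delta}\le(\tfrac12\pm x)^2+(\tfrac12+y)^2\le\tfrac12e^{2\delta},\qquad
x^2+(\tfrac12+y-t)^2\ge\tfrac14e^{-2\delta}.
\]
The first pair of inequalities gives $x=O(\delta)$ and $y\le\delta+O(\delta^2)$. The last then gives $t\le y+\frac12\delta+O(\delta^2)\le\frac32\delta+O(\delta^2)$. We conclude that
\[
L_F(X_0,X_t)\ge\tfrac23t-o(t).
\]
The result follows on choosing $H>\frac32N$ and then $t$ small.
\end{proof}

%==========================
\section{Concluding remarks}\label{sec:remarks}

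\subsection{Extremal maps}
Unlike Thurston's theorem, Theorem~\ref{thm:main} does not assert that the infimum is attained by a homeomorphism. Suppose that a saddle connection of $g$ realizes $K(g,h)$ and is represented in $h$ by a broken geodesic. An optimal map must then send one of its interior points to $P$, and so cannot be injective.

\subsection{Prescribed cone angles}
The geodesics of Theorem~\ref{thm:geodesic} keep the vertex set but may change the cone angles and the holonomy. In particular, we do not claim that a geodesic between half-translation surfaces stays in their stratum. It would be interesting to know which loci of prescribed cone angles contain a geodesic between any two of their points.

\end{document}
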